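\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bog}{Bog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Syzygy divisors and the Herzog--K\"uhl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deopurkar and Patel on the classes of the syzygy divisors on Hurwitz spaces. The normalized second Chern characters of the syzygy bundles are, up to sign, the coefficients of a polynomial of degree at most $d-2$ that is divisible by $t^2(1-t)^{d-4}$. This explains why the classes are proportional, and one intersection product then determines all of them.
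\end{abstract}

\maketitle

\section{Introduction}

The Hurwitz space $H_{d,g}$ parametrizes degree $d$ covers $\alpha\colon C\to\P^1$ by smooth curves of genus $g$. Allowing $C$ to be irreducible and nodal gives a partial compactification $\widetilde H_{d,g}$. Effective divisors on these spaces bear on their birational geometry, and vector bundles attached to a cover are one source of such divisors.

The oldest example is the Maroni divisor, along which the splitting type of the Tschirnhausen bundle $E$ jumps. By work of Schreyer \cite{Sch} and of Casnati and Ekedahl \cite{CE}, the curve $C$ embeds in $\P E$, and its resolution there produces further bundles $N_1,\dots,N_{d-3}$ on $\P^1$. Call a bundle on $\P^1$ \emph{balanced} if all of its line bundle summands have the same degree, and let $\mu_i$ be the locus of covers whose $N_i$ is not balanced. Following Patel's study of $\mu_1$ \cite{Pat}, Deopurkar and Patel obtained the result below \cite[Theorem~1.1]{DP}.

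\begin{theorem}[Main]\label{thm:main}
Let $g\equiv 1\pmod d$ and $1\le i\le d-3$. Then $\mu_i$ is an effective divisor on $\widetilde H_{d,g}$, and in $\Pic_\Q\widetilde H_{d,g}$ we have
\[
[\mu_i]=A_i\left(6(gd-6g+d+6)\,\zeta-d(d-12)\,\kappa-d^2\,\delta\right),
\]
where
\[
A_i=\binom{d-4}{i-1}^2\frac{(d-2)(d-3)}{6(i+1)(d-i-1)}.
\]
\end{theorem}

The classes $\zeta,\kappa,\delta$ and the scheme structure on $\mu_i$ are those of \cite{DP}; we recall them in Section~\ref{sec:div}.

The proof in \cite{DP} realizes $N_i$ as the cohomology of a Koszul complex. It computes the Chern characters of all the bundles $\wedge^jE$ and $\alpha_*\omega_\alpha^j$, and evaluates the resulting binomial sums with the help of computer algebra. The proportionality of the classes appears only at the end. That $\mu_i$ is not the whole space is a result of Bujokas and Patel \cite{BP}, who deduce it from the minimal free resolution of an elliptic normal curve.

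Our proof needs none of these ingredients. We normalize the Chern characters of the $N_i$ so that both ends of the resolution become trivial, and collect them in a polynomial in $t$. In positive codimension, this polynomial involves only $t^2,\dots,t^{d-2}$. Since the cover has codimension $d-2$ in $\P E$, the codimension one part is divisible by $(1-t)^{d-3}$, and the codimension two part by $(1-t)^{d-4}$. The first is therefore zero, and the second is $\theta\, t^2(1-t)^{d-4}$ for a single class $\theta$. This gives the slopes of the $N_i$ and the proportionality at once. Knowing the slopes, we get generic balancedness from a short induction in genus one and a base change.

The divisibility argument is a relative form of the one by which Herzog and K\"uhl found the Betti numbers of pure resolutions \cite{HK}; see \cite{SW,FL} for equivariant forms. Canning and Larson \cite{CL} also use the resolution to express the class of the universal curve in $\P E$. The degrees of the $N_i$ on $\P^1$ were computed by Bopp and Hoff \cite{BH15}, who also noticed the factorization \eqref{eq:Ai} of $A_i$ \cite{BH18}. The use of genus one covers comes from \cite{Pat,BP}, and our induction extends an argument with reducible quadrics given for $N_1$ in \cite{BP}. Propositions~\ref{prop:relations} and~\ref{prop:bog} are routine applications of Riemann--Roch that we share with \cite{DP}; we include their proofs.

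Section~\ref{sec:div} sets up the divisors and the tautological classes. Section~\ref{sec:gen} shows that a general cover has balanced syzygy bundles. Section~\ref{sec:class} contains the divisibility argument and the proof of Theorem~\ref{thm:main}.

The ground field is algebraically closed of characteristic zero, and $d\ge4$. Projective bundles parametrize rank one quotients. Chow rings have rational coefficients, and we often omit pull-backs from the notation. The zero divisor counts as effective.

\section{Divisors on Hurwitz spaces}\label{sec:div}

\subsection{The tautological classes}

We use the following standard facts about the moduli stack $\widetilde{\mathcal H}_{d,g}$, whose rational Picard group is that of $\widetilde H_{d,g}$. It is smooth, and the nodes of a cover can be smoothed independently. (The sheaf $\Omega_\alpha$ is torsion, so $\Ext^2(\Omega_\alpha,\O_C)=0$ and $\Ext^1(\Omega_\alpha,\O_C)$ surjects onto the first order deformations of the nodes.) It is irreducible, by the theorem of Clebsch and Hurwitz; see \cite{Ful69} and \cite[\S1.1]{DP15}.

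It is convenient to replace the stack by a variety. Using a Hilbert scheme, write it as a quotient of a smooth quasi-projective variety by $\PGL_n\times\PGL_2$, where the second factor acts on the target $\P^1$. Replacing $\PGL_2$ by $\SL_2$ does not change $\Pic_\Q$. The construction of Edidin and Graham \cite{EG} then gives a smooth irreducible quasi-projective variety $B$ and a smooth surjection $B\to\widetilde{\mathcal H}_{d,g}$ inducing an isomorphism on $\Pic_\Q$. We work on $B$, with the universal family
\[
\alpha\colon\mathcal C\to P,\qquad p\colon P\to B,\qquad \pi=p\circ\alpha.
\]
Here $P=\P V$ for a rank two bundle $V$ with trivial determinant. The class $\sigma=c_1(\O_P(1))$ thus satisfies $c_1(\omega_p)=-2\sigma$ and $p_*(\sigma^2)=0$. Put
\[
\kappa=\pi_*\left(c_1(\omega_\pi)^2\right),\qquad
\zeta=\pi_*\left(c_1(\omega_\pi)\,\sigma\right),\qquad
\lambda=c_1(\pi_*\omega_\pi),
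\]
and let $\delta$ be the class of the divisor of singular curves. Mumford's relation \cite{Mum} says that $12\lambda=\kappa+\delta$.

\subsection{The syzygy divisors}

Let $\alpha\colon X\to Y$ be a finite flat Gorenstein map of degree $d$ between integral varieties. Its \emph{Tschirnhausen bundle} is
\[
E=(\alpha_*\O_X/\O_Y)^\vee\subset\alpha_*\omega_\alpha,
\]
of rank $d-1$. The ramification divisor pushes forward to the divisor of the discriminant, a section of $(\det E)^{\otimes2}$, so
\begin{equation}\label{eq:branch}
\alpha_*c_1(\omega_\alpha)=2c_1(E).
\end{equation}
If $Y=\P^1$ and $X$ has arithmetic genus $g$, then $\chi(\O_X)=1-g$ gives $\deg E=g+d-1$.

The syzygy bundles are defined by the next theorem. Write $q\colon\P E\to Y$ for the projection, and set
\[
a_0=0,\qquad a_i=i+1\quad(1\le i\le d-3),\qquad a_{d-2}=d.
\]

\begin{theorem}[{\cite[Theorem~2.1]{CE}}]\label{thm:CE}
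The map $\alpha^*E\to\omega_\alpha$ is surjective and embeds $X$ in $\P E$. There is an exact sequence
\begin{equation}\label{eq:CE}
0\to q^*N_{d-2}(-a_{d-2})\to\dots\to q^*N_1(-a_1)\to q^*N_0\to\O_X\to0,
\end{equation}
unique up to isomorphism, in which the $N_i$ are vector bundles on $Y$ and whose restriction over each $y\in Y$ is the minimal free resolution of $X_y\subset\P E_y$. We have $N_0=\O_Y$ and $N_{d-2}\cong\det E$. For $1\le i\le d-3$, the rank of $N_i$ is
\[
r_i=\frac{i(d-2-i)}{d-1}\binom d{i+1}=\frac{d(d-2)(d-3)}{(i+1)(d-i-1)}\binom{d-4}{i-1}.
\]
\end{theorem}

In these terms, the constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:Ai}
A_i=\frac{r_i}{6d}\binom{d-4}{i-1}.
\end{equation}

\begin{proposition}\label{prop:slope}
If $Y$ is smooth and quasi-projective, then for $1\le i\le d-3$ we have
\[
\frac{c_1(N_i)}{r_i}=\frac{i+1}{d}\,c_1(E).
\]
\end{proposition}

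The proof is in \S\ref{sec:HK}, which is independent of Section~\ref{sec:gen}.

\begin{definition}
For a vector bundle $N$ on $P$, let $\mu(N)\subset B$ be the subscheme cut out by the Fitting ideal of maximal minors of $R^1p_*(\End N\otimes\O_P(-1))$. The \emph{$i$th syzygy divisor} is $\mu_i=\mu(N_i)$, where $N_i$ is the $i$th syzygy bundle of the universal cover.
\end{definition}

Fitting ideals commute with base change, so this is the pull-back to $B$ of the substack defined in \cite{DP}.

\subsection{Relations among the classes}

The Todd class of $p$ is $1+\sigma+\sigma^2/3+\cdots$. For a vector bundle $W$ on $P$, Grothendieck--Riemann--Roch therefore gives
\begin{equation}\label{eq:GRR}
c_1(Rp_*W)=p_*\left(\ch_2(W)+c_1(W)\,\sigma\right).
\end{equation}

\begin{proposition}\label{prop:relations}
For the universal cover, we have
\[
\pi_*\left(c_1(\omega_\alpha)^2\right)=\kappa+4\zeta,\quad
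p_*\left(c_1(E)^2\right)=(g+d-1)\zeta,\quad
p_*\ch_2(E)=\lambda+\frac\zeta2.
\]
\end{proposition}

\begin{proof}
We have $c_1(\omega_\alpha)=c_1(\omega_\pi)+2\sigma$ and $\pi_*(\sigma^2)=0$. This gives the first identity and, with \eqref{eq:branch}, shows that $p_*(c_1(E)\sigma)=\zeta/2$. The class $c_1(E)-(g+d-1)\sigma$ is pulled back from $B$, so its square pushes forward to zero. This gives the second identity. The third is \eqref{eq:GRR} for $W=\alpha_*\O_{\mathcal C}$, since $c_1(R\pi_*\O_{\mathcal C})=\lambda$.
\end{proof}

\section{The generic splitting type}\label{sec:gen}

In this section we produce one cover all of whose syzygy bundles are balanced. We start in genus one.

\begin{proposition}\label{prop:one}
Let $\beta\colon X\to\P^1$ be a cover of degree $d$, with $X$ smooth and connected of genus one. Then $N_i$ is a direct sum of copies of $\O(a_i)$ for $0\le i\le d-3$.
\end{proposition}

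\begin{proof}
The bundle $E$ has rank $d-1$ and degree $d$, and $H^0(E^\vee)=0$ because $X$ is connected. Hence $E=\O(2)\oplus\O(1)^{\oplus(d-2)}$. The inclusion $\O(2)\subset\beta_*\omega_\beta$ gives a nonzero map $\beta^*\O(2)\to\omega_\beta$. Both line bundles have degree $2d$, so this map vanishes nowhere.

Fix $y\in\P^1$, and let $x\in E_y$ span the fiber of $\O(2)$. Put $S=\Sym E_y$ and $F_j=(N_j)_y\otimes S(-a_j)$, and let $F_{-1}$ be the homogeneous coordinate ring of $X_y$. By Theorem~\ref{thm:CE}, these form an exact complex $(F_\bullet,\partial)$ of graded $S$-modules. The linear form $x$ vanishes at no point of $X_y$, so it is a nonzerodivisor on every $F_j$, including $F_{-1}$.

We induct on $i$, the case $i=0$ being trivial. By Proposition~\ref{prop:slope}, the slope of $N_i$ is $a_i$, so it suffices to rule out a line bundle summand $M\subset N_i$ of degree greater than $a_i$. Reducing the differential modulo $\O(2)\subset E$ gives a map
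\[
M\to N_{i-1}\otimes\Sym^{a_i-a_{i-1}}\left(E/\O(2)\right).
\]
By induction the target is a sum of copies of $\O(a_i)$, so this map is zero. A generator $m$ of $M_y$ therefore satisfies $\partial m=xv$ for some $v\in F_{i-1}$ of degree $a_i-1$. From $x\,\partial v=0$ we get $\partial v=0$, and so $v\in\partial F_i$. But $F_i$ vanishes in degree $a_i-1$. Thus $v=0$, and $m\in\partial F_{i+1}$. This is impossible, as $F_{i+1}$ vanishes in degree $a_i$.
\end{proof}

\begin{proposition}\label{prop:balanced}
If $g\equiv1\pmod d$, then there is a cover in $H_{d,g}$ for which $N_1,\dots,N_{d-3}$ are balanced.
\end{proposition}

\begin{proof}
Write $g+d-1=kd$. Take $\beta$ as in Proposition~\ref{prop:one}, unbranched over $0$ and $\infty$, and let $\alpha\colon C\to\P^1$ be its base change along $z\mapsto z^k$. The two maps have disjoint branch loci, so $C$ is smooth. It is connected, because $C\to X$ is totally ramified over $\beta^{-1}(0)$. The bundle $E$ commutes with this flat base change, and so does \eqref{eq:CE}, by uniqueness. Hence the Tschirnhausen bundle of $\alpha$ has degree $kd$, the genus of $C$ is $g$, and the syzygy bundles of $\alpha$ are $\O(k(i+1))^{\oplus r_i}$.
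\end{proof}

\section{The divisor class of $\mu_i$}\label{sec:class}

\subsection{The Bogomolov expression}

For a vector bundle $N$ of rank $r$, put
\[
\Bog(N)=c_1(N)^2-2r\ch_2(N)=-\ch_2(\End N).
\]

\begin{proposition}\label{prop:bog}
Let $N$ be a vector bundle on $P$ that is balanced on some fiber of $p$. Then $\mu(N)$ is an effective divisor of class $p_*\Bog(N)$, supported exactly where $N$ is unbalanced.
\end{proposition}

\begin{proof}
Let $W=\End N\otimes\O_P(-1)$. On each fiber, $\chi(W)=0$, and $h^1(W)=0$ exactly when $N$ is balanced. So $Rp_*W$ is represented by a map $\phi\colon K^0\to K^1$ of vector bundles of equal rank, invertible exactly at the points over which $N$ is balanced. Its cokernel is $R^1p_*W$, so $\mu(N)$ is the zero scheme of $\det\phi$. As $B$ is integral and $\det\phi\neq0$, this is a divisor of class $-c_1(Rp_*W)$. By \eqref{eq:GRR}, together with $c_1(\End N)=0$ and $p_*(\sigma^2)=0$, this class equals $-p_*\ch_2(\End N)$.
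\end{proof}

\subsection{The Herzog--K\"uhl equations}\label{sec:HK}

Let $\alpha\colon X\to Y$ be as in Theorem~\ref{thm:CE}, with $Y$ smooth and quasi-projective. Set
\[
\ell=\frac{c_1(E)}d,\qquad \xi=c_1(\O_{\P E}(1)),\qquad h=\xi-\ell.
\]
We use two basic facts of intersection theory. First, the classes $1,h,\dots,h^{d-2}$ form a basis of $A^*(\P E)$ over $A^*(Y)$, with $q_*h^{d-2}=1$ and $q_*h^j=0$ for $j<d-2$ \cite[Chapter~3]{Ful}. Second, the Chern character of the structure sheaf of a subvariety of a smooth variety is its cycle class plus terms of higher codimension \cite[Example~15.2.16]{Ful}. In our case,
\begin{equation}\label{eq:support}
\ch_m(\O_X)=0\quad\text{for }m<d-2,\qquad \ch_{d-2}(\O_X)=[X].
\end{equation}

\begin{theorem}\label{thm:HK}
There is a class $\theta\in A^2(Y)$ such that
\[
\Bog(N_i)=2r_i\binom{d-4}{i-1}\theta\qquad\text{for }1\le i\le d-3,
\]
and
\begin{equation}\label{eq:X}
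[X]=d\,h^{d-2}+\theta\,h^{d-4}+(\text{lower powers of }h).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HK} and Proposition~\ref{prop:slope}]
Put $\nu_i=\ch(N_i)\,e^{-a_i\ell}$, and consider the polynomial
\[
\Phi(t)=\sum_{i=0}^{d-2}(-1)^i\nu_i\,t^{a_i}\in A^*(Y)[t].
\]
Let $\Phi_k\in A^k(Y)[t]$ be its part of codimension $k$. Since $N_0=\O_Y$ and $N_{d-2}\cong\det E$, we have $\nu_0=\nu_{d-2}=1$. So for $k\ge1$, the polynomial $\Phi_k$ is $t^2$ times a polynomial of degree at most $d-4$.

The resolution \eqref{eq:CE} gives $\ch(\O_X)=\Phi(e^{-h})$. If we expand $\Phi_k(e^{-z})=\sum_jf_{k,j}z^j$ in a formal variable $z$, this reads
\[
\ch_m(\O_X)=\sum_{k+j=m}f_{k,j}\,h^j.
\]
By \eqref{eq:support} and the independence of $1,h,\dots,h^{d-2}$, we get $f_{k,j}=0$ whenever $k+j<d-2$. In other words, $(1-t)^{d-2-k}$ divides $\Phi_k$ for $k\le d-2$. Comparing degrees, we conclude that
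\[
\Phi_1=0\qquad\text{and}\qquad\Phi_2=\theta\,t^2(1-t)^{d-4}
\]
for some $\theta\in A^2(Y)$. For $1\le i\le d-3$, the coefficient of $t^{i+1}$ now gives
\[
\ch(N_i)=e^{(i+1)\ell}\left(r_i-\binom{d-4}{i-1}\theta\right)
\]
modulo terms of codimension at least three. The formulas for $c_1(N_i)$ and $\Bog(N_i)$ follow.

Finally, $[X]=\sum_kf_{k,d-2-k}\,h^{d-2-k}$. The formulas for $\Phi_1$ and $\Phi_2$ show that $f_{1,d-3}=0$ and $f_{2,d-4}=\theta$, while $f_{0,d-2}=q_*[X]=d$. This proves \eqref{eq:X}.
\end{proof}

\subsection{The computation}

It remains to identify $\theta$.

\begin{proposition}\label{prop:theta}
We have
\[
\theta=\alpha_*\left(c_1(\omega_\alpha)^2\right)-d\ch_2(E)+\frac{d-6}{2d}\,c_1(E)^2.
\]
\end{proposition}

\begin{proof}
Multiplying \eqref{eq:X} by $h^2$ and pushing forward gives
\[
\theta=q_*(h^2\cdot[X])-d\,q_*h^d.
\]
The restriction of $\xi$ to $X$ is $c_1(\omega_\alpha)$, and $\alpha_*c_1(\omega_\alpha)=2d\ell$ by \eqref{eq:branch}. Hence
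\[
q_*(h^2\cdot[X])=\alpha_*\left((c_1(\omega_\alpha)-\ell)^2\right)=\alpha_*\left(c_1(\omega_\alpha)^2\right)-3d\ell^2.
\]
The first two Segre classes of $E$ are
\[
q_*\xi^{d-1}=c_1(E)=d\ell,\qquad q_*\xi^d=c_1(E)^2-c_2(E)=\ch_2(E)+\frac{d^2}2\ell^2.
\]
Expanding $h^d=(\xi-\ell)^d$, we obtain
\[
q_*h^d=\ch_2(E)+\frac{d^2}2\ell^2-d^2\ell^2+\binom d2\ell^2=\ch_2(E)-\frac d2\ell^2.
\]
Substituting $\ell=c_1(E)/d$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:balanced} and~\ref{prop:bog}, the locus $\mu_i$ is an effective divisor of class $p_*\Bog(N_i)$. Apply Theorem~\ref{thm:HK} to the universal cover $\mathcal C\to P$. With \eqref{eq:Ai}, it gives
\[
[\mu_i]=2r_i\binom{d-4}{i-1}\,p_*\theta=A_i\cdot12d\,p_*\theta.
\]
By Propositions~\ref{prop:theta} and~\ref{prop:relations} and Mumford's relation,
\begin{align*}
12d\,p_*\theta&=12d(\kappa+4\zeta)-d^2(\kappa+\delta+6\zeta)+6(d-6)(g+d-1)\zeta\\
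&=6(gd-6g+d+6)\,\zeta-d(d-12)\,\kappa-d^2\,\delta.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The argument explains the proportionality of the classes $[\mu_i]$: each is a multiple of the push-forward of one coefficient of $[\mathcal C]\in A^*(\P E)$. It does not compare the supports of the $\mu_i$. These were expected to differ in \cite{DP}, whereas Bopp and Hoff \cite{BH18} conjecture, on the basis of experiments, that they coincide.
\end{remark}

\end{document}
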